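# A short proof of the Deckert–Nickel no-interaction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deckert and Nickel showed that a solvable system of multi-time Dirac equations for two particles cannot contain Poincaré invariant interaction potentials. Their proof classifies the translation invariant solutions of 256 scalar equations. We replace the classification by one observation: a Hermitian matrix that stays Hermitian under boosts commutes with the boost generators. The resulting proof covers both domains of the original theorem and, on $\mathbb R^{4N}$, any number of particles. A separate argument shows that the conclusion does not depend on how the potentials are required to transform under boosts.

## 1. The theorem

### Setting

Write $X=(x_1,\dots,x_N)$, $x_k=(t_k,\mathbf x_k)$ and $\partial_{k\mu}=\partial/\partial x_k^\mu$. The domain $\Omega$ is either $\mathbb R^{4N}$ with $N\ge2$ or, with $N=2$, the set of spacelike pairs
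$$\mathscr S=\{(x_1,x_2):|t_1-t_2|<|\mathbf x_1-\mathbf x_2|\}.$$
For $t\in\mathbb R^N$, let $\Omega_t\subset\mathbb R^{3N}$ be the slice of $\Omega$ at the times $t$.

Put $\beta=\gamma^0$ and $\alpha^\mu=\gamma^0\gamma^\mu$. Then $\alpha^0=1$, and $\beta,\alpha^1,\alpha^2,\alpha^3$ are anticommuting Hermitian involutions. A subscript $k$ on a Dirac matrix means that it acts on the $k$-th factor of $(\mathbb C^4)^{\otimes N}$. Repeated indices $\mu,\nu\in\{0,1,2,3\}$ and $a\in\{1,2,3\}$ are summed. Particle labels $j,k$ are not.

As in [DN], the potentials $V_k$ are $C^1$ functions from $\Omega$ to the Hermitian matrices on $(\mathbb C^4)^{\otimes N}$. The equations are
$$D_k\psi=0,\qquad D_k=i\alpha_k^\mu\partial_{k\mu}-Q_k,\qquad Q_k=m_k\beta_k+V_k\qquad(k=1,\dots,N).\tag{1}$$
We use the following notions from [DN].

- The system is *solvable* if every spinor-valued $\varphi\in C_c^\infty(\Omega_0)$ is the restriction of a solution $\psi\in C^2(\Omega)$.
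- The potentials are *non-interacting* if some substitution $\tilde\psi=U(X)\psi$, with $U(X)$ unitary, turns (1) into a system of the same form whose $k$-th potential depends only on $x_k$. Otherwise they are *interacting*.
- The potentials are *Poincaré invariant* if
$$V_k(\Lambda x_1+b,\dots,\Lambda x_N+b)=R(\Lambda)\,V_k(X)\,R(\Lambda)^{-1}\tag{2}$$
for all $b\in\mathbb R^4$ and all proper orthochronous $\Lambda$. Here $R(\Lambda)=S(\Lambda)^{\otimes N}$ and $S$ is the spinor representation. The boost of rapidity $s$ along the $a$-th axis has $S=e^{s\alpha^a/2}$.

**Theorem 1.** *If (1) is solvable and the potentials are Poincaré invariant, then every $V_k$ is constant. In particular, the potentials are non-interacting.*

For $N=2$, the last assertion is the main theorem of Deckert and Nickel [DN, Theorem 2.2], with the same domains and the same regularity.

### Previous work

Bloch [B] recognized that solvability imposes a commutator condition. Petrat and Tumulka [PT] used it to exclude interaction when each $V_k$ acts only on the $k$-th spin index. Deckert and Nickel [DN] allowed arbitrary spin coupling, assuming $N=2$ and Poincaré invariance. Later accounts [LPT, L] quote these results, and [L] states the conclusion as constancy of the potentials. I know of no proof other than that of [DN].

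After deriving the commutator condition, that proof has four stages:

1. It computes commutators with a basis of the Clifford algebra.
2. It expands the potentials in 64 scalar functions and derives 256 equations, in sixteen families.
3. It simplifies half of these functions by the gauge argument of [PT].
4. It derives and solves second-order differential equations for the other half.

Lorentz invariance is used only at the end.

### What is new

We use Lorentz invariance first, and all four stages become unnecessary. They are replaced by the three short steps of Section 3, which do not depend on $N$.

The starting point shared with [DN] is the commutator condition, which is proved in Section 2. In [DN] it is obtained as an operator identity on the initial slice and then used on all of $\Omega$. We also justify that passage.

Sections 2 and 3 are the complete proof of Theorem 1. Section 4 contains further results that the proof does not use.

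## 2. The commutator condition

**Lemma.** *Let (1) be solvable. If $\Omega=\mathscr S$, assume also that the potentials are translation invariant. Then, everywhere on $\Omega$ and for $j\ne k$,*
$$[\alpha_j^a,V_k]=0,\tag{3}$$
$$i\alpha_j^\mu(\partial_{j\mu}Q_k)-i\alpha_k^\mu(\partial_{k\mu}Q_j)=[Q_j,Q_k].\tag{4}$$

To leave the initial slice we use one textbook fact.

> **(F)** Fix $t\in\mathbb R^N$. Let $L=-i\sum_k t_k\alpha_k^a\partial_{ka}$, and let $B$ be a continuous, compactly supported matrix function on $\mathbb R\times\mathbb R^{3N}$. Then $i\partial_sw=(L+B)w$ has exactly one mild solution with a given value in $L^2$ at a given $s$. Its support spreads in the variable $\mathbf x_k$ with speed at most $|t_k|$, forwards and backwards in $s$.

Here "mild" means that $v=e^{isL}w$ solves the linear ordinary differential equation $i\dot v=e^{isL}B(s)e^{-isL}v$ in $L^2$. The solution is the Dyson series [RS, §X.12]. Each term inherits the finite propagation speed of the free Dirac equation [T, Ch. 1].

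*Proof of the Lemma.* Let $C=[D_j,D_k]$. The second-order terms cancel, and since $\alpha^0=1$,
$$C=i[\alpha_k^a,V_j]\,\partial_{ka}-i[\alpha_j^a,V_k]\,\partial_{ja}+\Big([Q_j,Q_k]-i\alpha_j^\mu(\partial_{j\mu}Q_k)+i\alpha_k^\mu(\partial_{k\mu}Q_j)\Big).$$
We must show that the coefficients of $C$ vanish. The operator $C$ annihilates every $C^2$ solution. It contains no time derivative, so it acts within each slice. On $\Omega_0$ it therefore annihilates every test function, and its coefficients vanish there.

The other slices follow by duality. Fix $t$, where for $\Omega=\mathscr S$ we may assume $t_2=0$ by translation invariance. If $\psi$ is a solution with initial value $\varphi$, then $u(s)=\psi|_{\Omega_{st}}$ satisfies
$$i\partial_su=(L+W)u,\qquad W(s)=\sum_kt_kQ_k|_{\Omega_{st}}.$$

Take $\chi\in C_c^\infty(\Omega_t)$. Let $\Gamma$ be its backward cone: the set of $(s,\mathbf x_1,\dots,\mathbf x_N)$ with $0\le s\le1$ such that, for some $(\mathbf y_1,\dots,\mathbf y_N)\in\operatorname{supp}\chi$,
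$$|\mathbf x_k-\mathbf y_k|\le(1-s)|t_k|\quad\text{for all }k.$$
This compact set lies in the open set where $u$ and $W$ are defined. For $\Omega=\mathscr S$, this holds because
$$|\mathbf x_1-\mathbf x_2|\ge|\mathbf y_1-\mathbf y_2|-(1-s)|t_1|>s|t_1|.$$
Choose a smooth cutoff $\eta$, compactly supported in that open set and equal to $1$ near $\Gamma$.

Let $C^*$ be the formal adjoint of $C$ on $\Omega_t$. The function $C^*\chi$ is continuous, because the potentials are $C^1$. Use (F) to solve
$$i\partial_sw=(L+\eta W^*)w,\qquad w(1)=C^*\chi.$$
For $0\le s\le1$, the function $w$ is supported in $\Gamma$, where $w$ and $\eta u$ solve adjoint equations. Since $\eta u$ is $C^2$ with compact support, we may differentiate $\langle w,\eta u\rangle_{L^2}$ in $s$, and the derivative is zero. Hence
$$\langle w(0),\varphi\rangle=\langle C^*\chi,u(1)\rangle=\langle\chi,Cu(1)\rangle=0.$$
As $\varphi$ is arbitrary and $w(0)$ is supported in $\Omega_0$, we get $w(0)=0$. Uniqueness in (F) gives $C^*\chi=0$. As $\chi$ is arbitrary, $C=0$ on $\Omega_t$. ∎

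## 3. Proof of Theorem 1

**Step 1. The potentials commute with all the $\alpha$-matrices.**

Fix $a$ and let $K=\sum_j\alpha_j^a$. By (2), the matrix $e^{sK/2}V_k(X)e^{-sK/2}$ is a value of $V_k$, so it is Hermitian for every real $s$. Differentiating at $s=0$ shows that $[K,V_k(X)]$ is Hermitian. But the commutator of two Hermitian matrices is anti-Hermitian. Therefore
$$\sum_j[\alpha_j^a,V_k]=0.$$
By (3), the terms with $j\neq k$ vanish. So the term with $j=k$ vanishes too.

**Step 2. $\partial_{ja}V_k=0$ for $j\ne k$.**

Let $\sigma^1=-i\alpha^2\alpha^3$, and cyclically, be the spin matrices. The matrix $\sigma^a$ commutes with $\beta$ and $\alpha^a$, and anticommutes with the other two spatial $\alpha$-matrices. This lets us compare coefficients:
$$\text{if }\alpha_j^\mu B_\mu=0\text{ and each }B_\mu\text{ commutes with }\sigma_j^1,\sigma_j^2,\sigma_j^3,\text{ then each }B_\mu=0.\tag{5}$$
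Indeed, adding the equation to its conjugate by $\sigma_j^1$ gives $B_0+\alpha_j^1B_1=0$. Conjugating this by $\sigma_j^2$ gives $B_0-\alpha_j^1B_1=0$. So $B_0=B_1=0$, and likewise $B_2=B_3=0$.

By Step 1, the matrices $Q_j$, $Q_k$ and their derivatives commute with every $\sigma_j^a$. So do the $\alpha_k^\mu$. Thus (4) has the form (5) with $B_a=i\partial_{ja}V_k$, all other terms being collected in $B_0$. Hence $\partial_{ja}V_k=0$.

**Step 3. The potentials are constant.**

Let $j\ne k$. If the derivative of $V_k$ with respect to $x_j$ in a direction $e\in\mathbb R^4$ vanishes on $\Omega$, then by (2) so does the derivative in the direction $\Lambda e$. The spatial directions and their boosts span $\mathbb R^4$. So Step 2 gives $\partial_{j\mu}V_k=0$ for all $\mu$.

Translation invariance says that $\sum_j\partial_{j\mu}V_k=0$, so $\partial_{k\mu}V_k=0$ as well. Since $\Omega$ is connected, $V_k$ is constant. Constant potentials are non-interacting, with $U=1$. ∎

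*Remark.* On $\mathscr S$ one can dispense with (F) and use (3) and (4) only on $\Omega_0$. The identity $[K,V_k]=0$ and (2) show that $V_k(\Lambda X)=V_k(X)$ for every boost $\Lambda$. A boost and a translation carry any spacelike pair into $\Omega_0$, so the conclusion of Step 1 holds on all of $\mathscr S$. Step 2 and translation invariance make $V_k$ constant on $\Omega_0$, and hence on $\mathscr S$.

## 4. Complements

### 4.1 Boost invariance can be dropped

Condition (2) is the definition in [DN]. There is a second natural definition. Since
$$\beta_kD_k=i\gamma_k^\mu\partial_{k\mu}-m_k-\beta_kV_k,$$
covariance of the equations themselves asks that $\beta_kV_k$, rather than $V_k$, obey (2). The two conditions differ for boosts, but agree for rotations and translations. The next theorem therefore covers both.

**Theorem 2.** *Let (1) be solvable. The potentials are non-interacting in each of the following cases:*

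*(a) they satisfy (2) for spatial rotations and space-time translations;*

*(b) $\Omega=\mathbb R^{4N}$, with no symmetry assumed.*

*Proof.* Let $\mathcal Z$ be the commutative algebra generated by $\gamma_1^5,\dots,\gamma_N^5$, where $\gamma^5=-i\alpha^1\alpha^2\alpha^3$. Its elements commute with all $\alpha$-matrices.

In the chiral representation, $\gamma^5=\operatorname{diag}(1,-1)$ and $\alpha^a=\operatorname{diag}(p^a,-p^a)$, with $p^a$ the Pauli matrices. So the commutant of $\gamma^5$ has the basis $\alpha^\mu,\gamma^5\alpha^\mu$, and the commutant of the $\alpha$-matrices has the basis $1,\gamma^5$.

Split $Q_k$ into its parts commuting and anticommuting with $\gamma_k^5$. By (3), this gives
$$Q_k=\alpha_k^\mu A_{k\mu}+M_k.$$
Here the $A_{k\mu}\in\mathcal Z$ are unique, Hermitian and $C^1$. The matrix $M_k$ anticommutes with $\gamma_k^5$ and commutes with $\alpha_j^a$ for $j\ne k$.

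Sort the terms of (4) by their signs under conjugation by $\gamma_j^5$ and $\gamma_k^5$. The parts with signs $(+,+)$ and $(+,-)$ are
$$\alpha_j^\mu\alpha_k^\nu(\partial_{j\mu}A_{k\nu}-\partial_{k\nu}A_{j\mu})=0,\qquad \alpha_j^\mu\big(i\partial_{j\mu}M_k-[A_{j\mu},M_k]\big)=0.$$
By (5), for $j\ne k$,
$$\partial_{j\mu}A_{k\nu}=\partial_{k\nu}A_{j\mu},\tag{6}$$
$$i\partial_{j\mu}M_k=[A_{j\mu},M_k].\tag{7}$$

Consider the one-form $A=\sum_kA_{k\mu}\,dx_k^\mu$. For a Hermitian $C^1$ function $\theta:\Omega\to\mathcal Z$, the substitution $\tilde\psi=e^{i\theta}\psi$ preserves the form of (1) and (7), with
$$\tilde A=A-d\theta,\qquad \tilde M_k=e^{i\theta}M_ke^{-i\theta}.$$
It suffices to make $\tilde A_{k\mu}$ and $\tilde M_k$ depend only on $x_k$.

By (6), the only possibly nonzero components of $dA$ are the continuous functions
$$F_{k,\mu\nu}=\partial_{k\mu}A_{k\nu}-\partial_{k\nu}A_{k\mu}.$$
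As in [PT], (6) also gives, in the sense of distributions,
$$\partial_{j\lambda}F_{k,\mu\nu}=(\partial_{k\mu}\partial_{k\nu}-\partial_{k\nu}\partial_{k\mu})A_{j\lambda}=0\qquad(j\neq k).$$

*Case (a).* By translation invariance, $F_k$ is constant. The spin rotations commute with $\mathcal Z$ and rotate the $\alpha_k^a$ as a vector, so the form $A$ is rotation invariant. The electric and magnetic parts of $F_k$ are thus constant, rotation invariant three-vectors, and so they vanish. Hence $dA=0$.

Both domains are simply connected, since $\mathscr S$ retracts onto a two-sphere. So we can choose $\theta$ with $\tilde A=0$. Then (7) gives $\partial_{j\mu}\tilde M_k=0$ for $j\ne k$. The subsets of $\Omega$ with fixed $x_k$ are connected, so $\tilde M_k$ depends only on $x_k$.

*Case (b).* Here $F_k=F_k(x_k)$. Choose the radial (Fock–Schwinger) gauge
$$\theta(X)=\int_0^1\sum_kx_k^\mu A_{k\mu}(sX)\,ds.$$
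The homotopy formula of the Poincaré lemma gives
$$\tilde A_{k\nu}=\int_0^1s\,x_k^\mu F_{k,\mu\nu}(sx_k)\,ds.$$
This depends only on $x_k$, and antisymmetry gives $x_k^\nu\tilde A_{k\nu}=0$ for each $k$. By (7), $x_j^\mu\partial_{j\mu}\tilde M_k=0$ for $j\neq k$. So $\tilde M_k$ is constant along rays in $x_j$. By continuity at $x_j=0$, it is independent of $x_j$. ∎

"Non-interacting" is meant throughout in the sense of [DN, Definition 2.1], recalled in Section 1. It allows $V_k(x_k)$ to contain the chiralities $\gamma_j^5$ of other particles.

Theorem 2 conflicts with the assertion in [DN, Lemma 2.5] that the consistent potentials
$$V_1=\gamma_1^\mu C_\mu\, e^{2i\gamma_1^5\,c\cdot(x_2-x_1)}-m_1\beta_1,\qquad V_2=\gamma_1^5\alpha_2^\nu c_\nu$$
are interacting. Under that definition they are not. The substitution $U=e^{i\gamma_1^5\,c\cdot x_2}$ turns them into
$$\tilde V_1=\gamma_1^\mu C_\mu\, e^{-2i\gamma_1^5\,c\cdot x_1}-m_1\beta_1,\qquad \tilde V_2=0.$$
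The argument given there omits the $x_2$-dependence of $U\gamma_1^\mu U^{-1}$.

### 4.2 Non-Hermitian potentials

Hermiticity is part of the model in [DN]. For $N=2$, however, Theorem 1 also holds without it. Neither the Lemma nor the derivation of (6) and (7) uses Hermiticity.

Suppose that $x_1-x_2$ has nonzero Minkowski square, and let $\Lambda$ fix it. By (2), $V_k(X)$ commutes with $S(\Lambda)\otimes S(\Lambda)$. Since $S(\Lambda)$ is a polynomial in the $\alpha$-matrices, (3) shows that $V_k(X)$ commutes with each of the two factors separately.

These matrices $S(\Lambda)$ act irreducibly on each chiral half of $\mathbb C^4$, as a conjugate of $SU(2)$ or $SU(1,1)$. Schur's lemma gives $A_{ka}(X)=0$, and by continuity $A_{ka}=0$ on all of $\Omega$. Now (6) and (7) give $\partial_{ja}V_k=0$ for $j\ne k$, and Step 3 applies unchanged.
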